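# The sequential price of anarchy on two unrelated machines is exponential

Claude

*Autonomous unpublished manuscript*

## Abstract

Jobs choose among unrelated machines one after another, each minimizing the final load of its own machine. We prove that the sequential price of anarchy with $n$ jobs is $2^{\Theta(n)}$ for every number $m\ge2$ of machines, even on instances without ties. The best previous lower bounds were $\Omega(n)$ for two machines and $2^{\Omega(\sqrt n)}$ for an unbounded number of machines. Our result refutes the published upper bound $2(n-1)$ for two machines. We locate the error in its proof and replace it by the bound $O(1.619^n)$.

## 1. Introduction

There are $n$ jobs and $m$ machines, and job $j$ has size $p_{ij}\ge0$ on machine $i$. The jobs choose machines in a fixed order, with full information. Each job pays the final load of its machine.

The *sequential price of anarchy* $\mathrm{SPoA}_m(n)$ is the supremum, over all instances and all pure subgame perfect equilibria (SPE), of the equilibrium makespan divided by the optimal makespan OPT. As in [4, Definition 1], ties may be broken in a history-dependent way.

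Call an instance *generic* if all sizes are positive and two nonempty machines never have equal loads. In a generic instance no job is ever indifferent, so the SPE is unique.

### Previous results

- For an unbounded number of machines, Paes Leme, Syrgkanis and Tardos [1] proved the lower bound $n$ and the upper bound $m2^n$. Bilò, Flammini, Monaco and Moscardelli [2] improved these to $2^{\Omega(\sqrt n)}$ and $2^n$.
- For two machines, Hassin and Yovel [3] proved the lower bound 3 and conjectured that it is tight.
- Chen, Giessler, Mamageishvili, Mihalák and Penna [4] disproved this conjecture. They showed $\mathrm{SPoA}_2(n)=\Omega(n)$ using history-dependent ties, and conjectured that a linear lower bound also holds without ties [4, Conjecture 2].
- Theorem 4 of [4] asserts $\mathrm{SPoA}_2(n)\le2(n-1)$. The two-machine case has therefore been regarded as settled at $\Theta(n)$; see [5].

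### New results

**Theorem 1.** For every $k\ge0$ there is a two-machine instance with $16+414k$ jobs, $\mathrm{OPT}=1$, and an SPE of makespan $6\cdot44^k$. Hence $\mathrm{SPoA}_m(n)=\Omega(2^{n/76})$ for every $m\ge2$.

**Theorem 2.** There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $m\ge2$, some generic instance with $n$ jobs and $m$ machines has SPE makespan at least $2^{cn}\,\mathrm{OPT}$.

**Theorem 3.** $\mathrm{SPoA}_2(n)\le F_{n+3}-2$, where $F_n$ are the Fibonacci numbers with $F_1=F_2=1$. For each fixed $m\ge2$, $\mathrm{SPoA}_m(n)=O(\varphi_m^n)$, where $\varphi_m\in(1,2)$ solves $x^m=x^{m-1}+\dots+x+1$.

Together with the bound $2^n$ of [2], these give $\mathrm{SPoA}_m(n)=2^{\Theta(n)}$ uniformly in $m\ge2$. We do not determine the base of the exponential. Theorem 2 proves Conjecture 2 of [4] in exponentially stronger form.

Theorem 1 contradicts [4, Theorem 4]: for $k=2$ it gives ratio 11616 with 844 jobs. Section 7 gives an independent eight-job counterexample to the key claim in the proof of that theorem. The $O(k^2)$ bound for two machines with $k$-lookahead in [5] is derived from the same theorem. It also fails, since lookahead $n-1$ is full rationality.

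### Idea of the proof

As in [4], almost all our jobs have size zero on one machine. Suppose the later jobs can leave a gap of $K$ between the two loads, in either direction. Then earlier jobs of size $K$ can raise the equilibrium level in steps of $K$. With a fixed $K$ this gives linear growth.

The new step is to enlarge the gap. Equilibria with high loads serve as punishments that deter large jobs from filling a much larger gap. A constant number of additional jobs turns the gap $K$ into $44K$, and the construction repeats at that scale.

## 2. Certified outcomes

In Sections 2–5 there are two machines, and a job is the pair of its sizes. Put
$$A_q=(0,q),\qquad B_q=(q,0).$$
Such a job *stays* if it chooses the machine on which its size is zero, and *jumps* otherwise.

A *word* $w$ is a sequence of such jobs with positive integers $q$, played from left to right. The game $G(w)$ consists of $w$, then the job $(1,1)$, then the job $(0,1)$. Its optimum is 1. Let $\Sigma_i(w)$ be the total size on machine $i$ of all jobs of $G(w)$.

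We build words by **prepending** jobs, in the order of backward induction. Initial loads may be negative. Adding the same number to both loads does not change the game; we call this *translation*.

We define inductively when $w$ *certifies* the final loads $u\in\mathbb Z^2$ from the initial loads $d\in\mathbb Z^2$. A *threat of $w$ on machine $i$ at $d$* is either the current load $d_i$, or the coordinate $v_i$ of an outcome $v$ that $w$ certifies from $d$. The rules are the following, together with their mirror images under exchanging the machines.

- **(End)** For each integer $z$, the empty word certifies $(z+1,z)$ from $(z,z)$, and $(z+1,z+1)$ from $(z+1,z)$.
- **(Fill)** If $d_1>d_2+\Sigma_2(w)$, then $w$ certifies $(d_1,d_2+\Sigma_2(w))$ from $d$.
- **(Jump)** If $w$ certifies $u$ from $d+(0,q)$ and has a threat $\lambda\ge u_2$ on machine 1 at $d$, then $A_qw$ certifies $u$ from $d$.
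- **(Stay)** If $w$ certifies $u$ from $d$ and has a threat $\lambda>u_1$ on machine 2 at $d+(0,q)$, then $A_qw$ certifies $u$ from $d$.

Certification is invariant under translation. The strict inequality in (Stay) is needed only for Theorem 2.

**Lemma 4.** If $w$ certifies $u$ from $d$, then $G(w)$ with initial loads $d$ has an SPE with final loads $u$.

*Proof.* Consider (End) with $z=0$. From $(0,0)$, the last job may take machine 1 after either choice of the job $(1,1)$. The job $(1,1)$ then pays 1 either way, which gives both $(1,0)$ and $(0,1)$. From $(1,0)$ or $(0,1)$, the job $(1,1)$ takes the lower machine and the last job takes machine 1.

In (Fill), every job strictly prefers machine 2, whatever the others do.

For (Jump) and (Stay), use induction. After the prescribed action, play an SPE with outcome $u$. After the other action, play an SPE realizing the threat; if the threat is the current load, any SPE will do. The first job cannot gain by deviating. ∎

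## 3. Extending a family of outcomes

Fix a positive integer $K$, the *unit*. In this section all loads and sizes are measured in units of $K$, and every prepended job has an integer size in this unit.

*Position* $(i,j)$, for integers $i,j$, means the initial loads $(-i,-j)$. A jump of $A_q$ leads to position $(i,j-q)$, and a jump of $B_q$ to $(i-q,j)$. An outcome is *available* at a position if the current word certifies it from there. We use three statements:

- $Z(i,j)$: the outcome $(0,0)$ is available at $(i,j)$.
- $U(i,j)$: an outcome with $u_1=0$ and $u_2\le-1$ is available at $(i,j)$.
- $V(i,j)$: an outcome with $u_2=0$ and $u_1\le-1$ is available at $(i,j)$.

By translation, $U(i+t,j+t)$ or $Z(i+t,j+t)$ gives the threat $t$ on machine 1 at $(i,j)$. Likewise, $V(i+t,j+t)$ or $Z(i+t,j+t)$ gives the threat $t$ on machine 2.

Each lemma below has a mirror image, obtained by exchanging the coordinates, $A$ with $B$, and $U$ with $V$. We use these freely.

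**Lemma 5.** Let $i,j\ge0$ and $u\le(0,0)$. In the following rules the hypotheses concern $w$ and the conclusions concern $A_qw$.

- **(R1)** If $U(i,j-q)$ holds, and either $i=1$ or $U(i-1,j-1)$ holds, then $U(i,j)$ holds.
- **(R2)** If $u$ is available at $(i,j-q)$, and $i=0$ or $U(i,j)$ or $Z(i,j)$ holds, then $u$ is available at $(i,j)$.
- **(R3)** If $u$ is available at $(i,j)$, and $j<q$ or $V(i+1,j-q+1)$ or $Z(i+1,j-q+1)$ holds, then $u$ remains available at $(i,j)$.
- **(R4)** If $V(i,j)$ holds and $j\le q$, then $V(i,j)$ still holds.

*Proof.* In (R1) the job jumps and pays at most $-1$, against the threat $-1$. In (R2) it jumps and pays at most $0$, against the threat $0$. In (R3) it stays and pays at most $0$, against a threat of at least $1$. In (R4) it stays and pays at most $-1$, against the current load $q-j\ge0$. ∎

For $h,\ell\ge1$, write $Z[h,\ell]$ if $Z(i,j)$ holds for all $0\le i\le h$ and $0\le j\le\ell$ with $(i,j)\ne(0,0)$. A position $(i,j)\ge(0,0)$ is *covered* if $Z[i+1,j+1]$ holds.

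**Lemma 6.**

(a) Prepending a job preserves $Z[h,\ell]$.

(b) Suppose that, for $w$, the position $(i,j)$ is covered and $u\le(0,0)$ is available at $(i,j)$ or at $(i,j-q)$. Then $u$ is available at $(i,j)$ for $A_qw$.

*Proof.* (a) By symmetry let the job be $A_q$. Let $(i,j)$ be a nonzero position of the rectangle. If $j<q$, use (R3). If $(i,j-q)=(0,0)$, use (R3) with $Z(1,1)$. Otherwise use (R2) with $Z(i,j-q)$ and $Z(i,j)$.

(b) Use (R3) in the first case and (R2) in the second. ∎

For $h,\ell\ge3$, call a word *$(h,\ell)$-good* if

- $(h,\ell)$ is covered;
- $U(i,j)$ holds for $1\le i\le h$ and $3\le j\le\ell$;
- $V(i,j)$ holds for $3\le i\le h$ and $1\le j\le\ell$.

By Lemma 6, a good word remains good when jobs are prepended.

**Lemma 7 (extension).** Let $w$ be $(h,\ell)$-good with $h\ge4$. Let $1\le q\le\ell-2$ and $t\ge1$, and suppose that
$$\ell':=\ell+(t-h)q+h-2\ \ge\ \ell .$$
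Then $A_q^{\,t}w$ is $(h-1,\ell')$-good.

*Proof.* Put $w_r=A_q^{\,r}w$ and $f(r,i)=\ell+rq-(i-1)(q-1)$. Every $w_r$ is $(h,\ell)$-good. We prove two claims by induction on $r$. In both, goodness handles $j\le\ell$, which includes the whole case $r=0$.

*Claim 1. The word $w_r$ satisfies $U(i,j)$ for $1\le i\le h$ and $3\le j\le\max\{\ell,f(r,i)\}$.*

Let $\ell<j\le f(r,i)$. Then $3\le j-q\le f(r-1,i)$, so $w_{r-1}$ satisfies $U(i,j-q)$. If $i>1$, then
$$3\le j-1\le f(r,i)-1=f(r-1,i-1),$$
so $w_{r-1}$ also satisfies $U(i-1,j-1)$. Apply (R1).

*Claim 2. For $1\le j\le\max\{\ell,f(r-1,h)\}$, the word $w_r$ satisfies $Z(i,j)$ for $0\le i\le h$, and $V(i,j)$ for $3\le i\le h$.*

Let $\ell<j\le f(r-1,h)$. Then $3\le j-q\le f(r-2,h)$, so $w_{r-1}$ satisfies the corresponding statement at $(i,j-q)$. If $i\ge1$, then $j\le f(r-1,i)$, so $w_{r-1}$ satisfies $U(i,j)$ by Claim 1. Apply (R2).

Finally, $f(t-1,h)=\ell'+1$. Thus $w_t$ satisfies $Z[h,\ell'+1]$ and all the required statements $U$ and $V$. ∎

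## 4. Proof of Theorem 1

Call a word *ready at unit $K$* if, in that unit,

1. $Z[6,6]$ holds;
2. $U$ holds at some position in $[0,1]\times[0,3]$, and $V$ holds at some position in $[0,3]\times[0,1]$;
3. $\Sigma_1,\Sigma_2\le19$.

**Lemma 8.** The word $B_1^4A_1^6B_2A_1B_1^2$, of length 14, is ready at unit 1.

*Proof.* We have $\Sigma_1=\Sigma_2=9$. Abbreviate $U(i,j)$ to $U_{ij}$, and similarly for $V$ and $Z$. By (End), the empty word satisfies $U_{11},V_{11},Z_{01},Z_{10}$.

The table treats the first four prepended jobs. Each entry names its rule, mirrored for $B$-jobs. Where a nontrivial threat is needed, it also names the statement about the previous word that supplies it. Rectangles of $Z$ persist by Lemma 6(a).

| Prepend | Statements $U$ and $V$ | Statements $Z$ | Rectangle |
|---|---|---|---|
| $B_1$ | $U_{11}$ (R4); $V_{21}$ (R1) | $Z_{01}$ (R3); $Z_{10}$ (R3, $U_{11}$); $Z_{11}$ (R2, $V_{11}$) | $Z[1,1]$ |
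| $B_1$ | $U_{11}$ (R4); $U_{21}$ (R2, $V_{21}$); $V_{31}$ (R1) | $Z_{20}$ (R2); $Z_{21}$ (R2, $V_{21}$) | $Z[2,1]$ |
| $A_1$ | $U_{11}$ (R3, $Z_{21}$); $U_{21}$ (R3, $V_{31}$); $U_{22}$ (R1, $U_{11}$); $V_{31}$ (R4) | | $Z[2,1]$ |
| $B_2$ | $U_{11},U_{21}$ (R4); $U_{31}$ (R2, $V_{31}$); $V_{31}$ (R3, $U_{22}$) | $Z_{30}$ (R2); $Z_{31}$ (R2, $V_{31}$) | $Z[3,1]$ |

Next prepend $r\ge1$ copies of $A_1$. By induction on $r$ we have:

- $U(i,r+1)$ for $1\le i\le3$, by (R1);
- $Z[3,r]$, by Lemma 6(a) and (R2), where the previous row of $U$ supplies the threats;
- $V(3,j)$ for $1\le j\le r$, by (R4) for $j=1$, and otherwise by (R2) with the threat from $Z(3,j)$ or $U(3,j)$;
- $U_{11}$, by (R3) with $Z_{21}$.

Take $r=6$, and then prepend $s\ge1$ copies of $B_1$. By the mirrored rules (R1) and (R2) and Lemma 6(a), we obtain $V(3+s,j)$ for $1\le j\le6$, and $Z[2+s,6]$. The statement $U_{11}$ persists by (R4), and $V_{31}$ persists by (R3) with $Z_{32}$. Take $s=4$. ∎

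**Lemma 9 (change of scale).** If $w$ is ready at unit $K$, then prepending 414 suitable jobs gives a word that is ready at unit $44K$.

*Proof.* We work in unit $K$. The new word is
$$B_1^{262}\;B_{65}^{7}A_{65}^{7}\;B_1^{64}A_1^{64}\;B_1^5A_1^5\;w .$$

*Step 1: prepend $A_1^5$, then $B_1^5$.* Every position in $[0,5]^2$ is covered. By Lemma 6(b), the given statements $U$ and $V$ spread to all coordinatewise larger positions of this square. So the word is $(5,5)$-good.

*Step 2: prepend $A_1^{64}$, then $B_1^{64}$.* By Lemma 7 and its mirror image, the word is $(4,67)$-good and $(67,4)$-good.

Now $\Sigma_1,\Sigma_2\le19+5+64=88$. Therefore (Fill) gives two outcomes with large gaps:

- at position $(0,132)$, an outcome $u^*$ with $u_1^*=0$ and $u_2^*\le-44$;
- at position $(132,0)$, an outcome $v^*$ with $v_2^*=0$ and $v_1^*\le-44$.

*Step 3: prepend $A_{65}^7$, then $B_{65}^7$.* Apply Lemma 7 with $h=4$, $\ell=67$, $q=65$ and $t=7$. It gives $\ell'=67+3\cdot65+2=264$. So the word is $(3,264)$-good and, by the mirror image, $(264,3)$-good.

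The outcome $u^*$ remains available at $(0,132)$ throughout this step. For a job $A_{65}$, use (R3) with $Z(1,68)$, which holds because $(4,67)$ is covered. For a job $B_{65}$, use the mirrored (R3) with $0<65$. Symmetrically, $v^*$ remains available at $(132,0)$.

Both positions are now covered, so $u^*$ and $v^*$ persist from here on by Lemma 6.

*Step 4: prepend $B_1^{262}$.* Apply the mirror image of Lemma 7 to the $(3,264)$-good word, with $h=264$, $\ell=3$, $q=1$ and $t=262$. The word becomes $(263,263)$-good, so $Z[264,264]$ holds.

Now pass to unit $44K$. Since $264=6\cdot44$, we have $Z[6,6]$. Since $132=3\cdot44$, the outcomes $u^*$ and $v^*$ witness $U(0,3)$ and $V(3,0)$. In the old unit,
$$\Sigma_1,\Sigma_2\le88+7\cdot65+262=805\le19\cdot44 .$$
The number of added jobs is $10+128+14+262=414$. ∎

*Proof of Theorem 1.* Lemmas 8 and 9 give a word $W_k$ of length $14+414k$ that is ready at unit $44^k$. After translation, $Z(6,6)$ says that $W_k$ certifies $(6\cdot44^k,6\cdot44^k)$ from empty machines. By Lemma 4, $G(W_k)$ is the required instance.

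For other values of $n$, prepend jobs $(0,0)$. For $m>2$, add machines on which every job is larger than the sum of all original sizes. No job chooses such a machine. Finally, $44^{1/414}>2^{1/76}$. ∎

## 5. Removing all ties

A *certificate* is a finite set of *nodes* $(w,d,u)$, taken up to translation. Each node is justified by one rule of Section 2 from at most two other nodes of the set.

The proof of Theorem 1 gives a certificate with $O(k+1)$ nodes. Indeed, for each suffix of $W_k$ it uses only $u^*$, $v^*$, and statements $Z,U,V$ whose coordinates in the current unit are bounded by an absolute constant. One witness per statement suffices.

**Lemma 10.** Suppose a word $J_1\cdots J_N$, with $N\ge1$, certifies $u$ from $(0,0)$ by a certificate with $S$ nodes. For all sufficiently small $\tau>0$ there is a two-machine instance with at most $N+2S+6$ jobs such that $\mathrm{OPT}=1+O(\tau)$ and **every** SPE has final loads $u+O(\tau)$.

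The implied constants here and in the proof may depend on the certificate, but not on $\tau$.

The plan is to give each job a small preference for jumping and to record its choice in the low-order digits of the loads. Tiny jobs at the end read these digits and select the outcome that the certificate prescribes. They do so by greedy subtraction, which is known to be able to simulate computation; compare [6].

*Proof.* **The graph.** Put a node in layer $j$ if its word is $J_{j+1}\cdots J_N$. The root $\rho$ is the given conclusion, in layer 0.

From each (Jump) or (Stay) node draw an arc to each of its premises. Label the arc 1 if the premise describes play after a jump, and 0 if it describes play after a stay. A threat equal to the current load needs no arc. There are at most $2S$ arcs.

Set
$$\eta_j=\tau^j,\qquad\alpha=\tau^{N+1},\qquad\beta=\tau^{N+2},\qquad\varepsilon_j=\tau^{N+2+j},\qquad\delta=\tau^{2N+3}.$$
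For $j<N$, give the nodes $v$ of layer $j$ distinct codes $c(v)\in\{2\varepsilon_{j+1},4\varepsilon_{j+1},\dots,2S\varepsilon_{j+1}\}$. In layer $N$, the node "$(1,0)$ from $(0,0)$" has code $\delta$, and all other nodes have code $3\delta$.

**The instance.** Let $\eta_A$ and $\eta_B$ be the sums of $\eta_j$ over the $A$-jobs and the $B$-jobs, respectively. The jobs appear in the following order.

1. Two jobs create the loads $(\eta_B+c(\rho)-2\delta,\ \eta_A)$. Each is forced onto its machine by a prohibitive size on the other.
2. For $j=1,\dots,N$, the job $J_j=A_q$ is replaced by $(\eta_j,\ q-\eta_j-\varepsilon_j)$, and $J_j=B_q$ by $(q-\eta_j+\varepsilon_j,\ \eta_j)$. We keep the words "stay" and "jump".
3. Four jobs follow: $T_1=(2\alpha,0)$, $T_2=(1,1+\alpha)$, $T_3=(0,1)$ and $T_4=(2\delta,\beta)$.
4. For each arc $v\to v'$ from layer $j-1$ to layer $j$, with label $\sigma$, there is a *decoder* job $(0,\ c(v)+\sigma\varepsilon_j-c(v'))$. Its *key* is $c(v)+\sigma\varepsilon_j$. Decoders are ordered by increasing $j$, and for equal $j$ by decreasing key.

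All sizes are nonnegative for small $\tau$. Every job except $T_2$ has a size $O(\tau)$ on some machine, so $\mathrm{OPT}=1+O(\tau)$.

The *lead* is the load of machine 1 minus the load of machine 2. Let $\sigma_j=1$ if $J_j$ jumps, and $\sigma_j=0$ otherwise. Let $x_j$ be the lead in the original game after the choices $\sigma_1,\dots,\sigma_j$. The corresponding lead in the new game is
$$x_j+\sum_{\substack{i>j\\ J_i\text{ a }B\text{-job}}}\eta_i-\sum_{\substack{i>j\\ J_i\text{ an }A\text{-job}}}\eta_i+c(\rho)-2\delta+\sum_{i\le j}\sigma_i\varepsilon_i .\tag{1}$$

**The decoders.** Suppose $\sigma_1,\dots,\sigma_N$ label a path $\rho=v_0,v_1,\dots,v_N$. Suppose also that the decoders start with lead $c(\rho)+\sum_i\sigma_i\varepsilon_i$. We claim that every SPE of this subgame ends with lead $c(v_N)$.

Consider the greedy run, in which a decoder takes machine 2 exactly when its size is smaller than the current lead. Inductively, the group with index $j$ starts with lead
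$$c(v_{j-1})+\sigma_j\varepsilon_j+\sum_{i>j}\sigma_i\varepsilon_i .$$
The keys in this group are distinct positive multiples of $\varepsilon_j$, and each size equals its key up to $o(\varepsilon_j)$. So:

- decoders with key larger than $c(v_{j-1})+\sigma_j\varepsilon_j$ are strictly larger than the lead;
- the decoder with this key fits, and leaves the lead $c(v_j)+\sum_{i>j}\sigma_i\varepsilon_i$, which is positive and $o(\varepsilon_j)$;
- the remaining decoders of the group are strictly larger than this new lead.

The greedy run therefore ends with lead $c(v_N)>0$.

Decoders never change the load $L$ of machine 1. By backward induction along the greedy run, a decoder that fits pays less than $L$ on machine 2, and one that does not fit would pay more than $L$ there. So every SPE follows the greedy run. This proves the claim.

**Main induction.** We prove the following for $j=N,N-1,\dots,0$.

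> If $\sigma_1,\dots,\sigma_j$ label a path from $\rho$ to a node $(w',d',u')$, then in every SPE after this history the remaining jobs increase the loads by $u'-d'+O(\tau^{j+1})$.

Note that $x_j=d_1'-d_2'$ for such a history.

*(Fill) nodes.* The defining inequality has slack at least 1, so it still holds in the new game. All remaining jobs take the lower machine. Their total size there has changed by $O(\tau^{j+1})$.

*(End) nodes with $x_N=\pm1$.* Translate so that the loads are $(1,0)$ or $(0,1)$, up to $O(\alpha)$. Whatever $T_1$ does, $T_2$ pays at least $2-O(\alpha)$ on the higher machine. If it takes the lower machine, then $T_3$ takes machine 1 and $T_2$ pays $1+O(\alpha)$. So the outcome is $(1,1)+O(\alpha)$.

*(End) nodes with $x_N=0$.* Translate the loads to $(\theta,0)$, where
$$\theta=c(\rho)-2\delta+\sum_i\sigma_i\varepsilon_i,\qquad 0<\theta=o(\beta).$$

First suppose $T_1$ takes machine 1. Then $T_2$ pays at least $1+2\alpha$ on machine 1. On machine 2 it pays $1+\alpha$, since all later jobs then take machine 1. So the outcome is $(0,1)+O(\alpha)$, and $T_1$ pays $2\alpha+o(\alpha)$.

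Now suppose $T_1$ takes machine 2. Then $T_2$ takes machine 1, where it pays at most $1+\theta+2\delta<1+\alpha$. The job $T_3$ has two options.

- On machine 1 it pays $1+\theta$, since all later jobs then take machine 2.
- If it takes machine 2, then $T_4$ takes machine 1, because $\theta+2\delta<\beta$. The decoders start with lead $\theta+2\delta$ and end with lead $c(v_N)$. So $T_3$ pays $1+\theta+2\delta-c(v_N)$.

If $c(v_N)=\delta$, then $T_3$ takes machine 1 in this branch, and $T_1$ pays $O(\beta)=o(\alpha)$. Hence $T_1$ chooses machine 2, and the outcome is $(1,0)+O(\alpha)$.

If $c(v_N)=3\delta$, then $T_3$ takes machine 2 in this branch, and $T_1$ pays at least 1. Hence $T_1$ chooses machine 1, and the outcome is $(0,1)+O(\alpha)$. In both cases the outcome is the one prescribed by the node.

*(Jump) and (Stay) nodes in layer $j-1$.* Let $J_j=A_q$; the case $B_q$ is symmetric. Let $a$ and $b$ be the integer costs of staying and jumping that the rule compares. One of them is a coordinate of $u'$, and the other is the threat.

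By (1), we may translate the loads before $J_j$ to $(d_1'-\eta_j,\ d_2')+O(\tau^{j+1})$. By the induction hypothesis,
$$\text{staying costs } a+O(\tau^{j+1}),\qquad\text{jumping costs } b-\eta_j+O(\tau^{j+1}).$$
If the threat is a current load, its expression is only a lower bound, which is all we need.

In (Jump) we have $b\le a$, so jumping is strictly better. In (Stay) we have $a\le b-1$, so staying is strictly better. The job thus takes the prescribed action, and the loads increase by $u'-d'+O(\tau^j)$.

The case $j=0$ proves the lemma. ∎

*Proof of Theorem 2.* Apply Lemma 10 to $W_k$. For an absolute constant $C$, we obtain an instance with at most $C(k+1)$ jobs in which every SPE has makespan greater than $5\cdot44^k\,\mathrm{OPT}$. Take $k=\lfloor n/C\rfloor-1$, and pad to $n$ jobs and $m$ machines as before. Call the resulting size matrix $P$.

There are finitely many pure strategy profiles. For each profile, the matrices for which it is an SPE form a closed set. Hence every SPE of a matrix sufficiently close to $P$ is also an SPE of $P$.

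Generic matrices are dense among nonnegative matrices, and both OPT and the makespan of a fixed schedule are continuous. So a generic matrix close to $P$ has ratio greater than $5\cdot44^k=2^{\Omega(n)}$. ∎

## 6. Proof of Theorem 3

We refine the induction on the increase of the makespan used in [1, 2]. Normalize $\mathrm{OPT}=1$, so that every job has size at most 1 on some machine.

Let $g_k$ be the supremum of the increase in the maximum load, over all initial loads, all sequences of at most $k$ such jobs, and all SPE. Then $g_0=0$ and $\mathrm{SPoA}_m(n)\le g_n$.

Consider a job that has at most $r$ successors and sees the maximum load $M$. It pays at most $M+1+g_r$, since it could take its cheapest machine.

In an SPE with at most $k$ jobs, list the machines in the order in which they first receive a job. Let $M_0$ be the initial maximum load. Let $M_i$ be the maximum of $M_0$ and the final loads of the first $i$ listed machines.

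The first job on the $i$-th listed machine sees a maximum load of at most $M_{i-1}$ and has at most $k-i$ successors. It pays the final load of that machine. Therefore $M_i\le M_{i-1}+1+g_{k-i}$, and
$$g_k\le\sum_{i=1}^{\min(m,k)}(1+g_{k-i}).$$

For fixed $m$, this recurrence gives $g_k=O(\varphi_m^k)$. For $m=2$ it gives $g_1\le1$ and $g_k+2\le(g_{k-1}+2)+(g_{k-2}+2)$, so $g_k\le F_{k+3}-2$. ∎

## 7. Where the linear upper bound fails

The proof of the bound $2(n-1)$ rests on the Claim in [4, Section 4]. For equal initial loads, that claim says that the two final loads differ by at most $\sum_j\min_ip_{ij}$. Its proof bounds the cost of a deviation by assuming particular choices of the later jobs, who need not make those choices in an SPE.

Here is a counterexample. Consider the eight jobs
$$B_1,\ B_1,\ B_1,\ A_1,\ A_1,\ A_1,\ A_2,\ (1,1).$$
Their minimum sizes sum to 1. We show that $(3,1)$ is an SPE outcome from empty machines. Let $H_r$ be the game with jobs $A_1^r,A_2,(1,1)$, and let $x\ge0$ be an integer.

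1. **From $(x,0)$, the game $H_r$ has the outcome $(x+1,x)$ if $x\le r$, and the outcome $(x,x+1)$ if $x\le\max(r-1,0)$.** For $x=0$, all $A$-jobs stay and the last job is indifferent. For $x>0$, the first job jumps and we use induction. In the first outcome it pays $x$, the current load of machine 1. In the second it pays $x+1$, which the first outcome of $H_{r-1}$ also makes it pay for staying.

2. **From $(x,0)$, the game $B_1^rH_3$ has the outcome $(x+r,x+r+1)$ if $x+r\le2$.** The case $r=0$ is item 1. Inductively, the first job pays $x+r$ whether it jumps or stays, so it may jump.

3. **From $(3,0)$, the game $H_3$ has the outcome $(3,1)$.** All $A$-jobs stay and pay 3. Any one of them that jumps can also be made to pay 3. If $A_2$ jumps, the last job joins it. If the third $A_1$ jumps, $A_2$ may follow, with the last job taking machine 1. If an earlier $A_1$ jumps, the next $A_1$ and the last job may follow.

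Now let all three $B$-jobs jump, and continue as in item 3. Each of them pays 3, and by item 2 each can be made to pay 3 for staying. The outcome is $(3,1)$, and its gap 2 exceeds the claimed bound 1.

## References

1. R. Paes Leme, V. Syrgkanis and É. Tardos. The curse of simultaneity. *ITCS 2012*, 60–67.
2. V. Bilò, M. Flammini, G. Monaco and L. Moscardelli. Some anomalies of farsighted strategic behavior. *Theory of Computing Systems* 56 (2015).
3. R. Hassin and U. Yovel. Sequential scheduling on identical machines. *Operations Research Letters* 43 (2015).
4. C. Chen, P. Giessler, A. Mamageishvili, M. Mihalák and P. Penna. Sequential solutions in machine scheduling games. arXiv:1611.04159. Numbering refers to the arXiv version.
5. C. Chen and Y. Xu. The curse of rationality in sequential scheduling games. arXiv:2009.03634.
6. H. J. Karloff and W. L. Ruzzo. The iterated mod problem. *Information and Computation* 80 (1989).
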